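# Edge Spins and Finite Size Scaling in Integer Heisenberg Spin Chains: Rigorous Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous finite size scaling bounds for the low energy spectrum of integer spin $S$ Heisenberg chains from one input, a uniform gap for even periodic chains. This gap was recently proved for $S=1$, so our $S=1$ results are unconditional. For $S\ge2$ they are conditional on it. An open chain of length $L$ with free ends is shown to have exactly $(S+1)^2$ lowest states, with exponentially small splitting and a uniform gap above them. They are the states of two edge spins $S/2$. For $S=1$ this establishes the singlet and Kennedy triplet picture. Every level of fixed index, in any magnetization sector of an open or periodic chain, converges with error $O(\ln^2L/L^2)$, so no $1/L$ term survives in long chains. Open chain levels below the bulk gap converge exponentially.

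---

Haldane's prediction of a gap in integer spin chains [1] led to a detailed picture of their finite size spectrum. The valence bond solid [2], Kennedy's diagonalizations [3] and Ng's field theory [4] indicate that each free end carries a spin $S/2$. Magnon energies in open chains are expected to approach their limits as $1/L^2$ [5]. Qin, Liu and Yu [6] tested this picture for $S=1$ and $2$ by the density matrix renormalization group. They found exponentially small edge splittings, and a crossover from $1/L$ to $1/L^2$ scaling in the continuum. Later numerical work refined these findings [7,8]. On the rigorous side, OpenAI has given computer-assisted proofs of the $S=1$ gap for even rings [9] and for odd open chains with end fields that remove the edge degeneracy [10]. Lu has sharpened both bounds [11]. Tasaki showed that a gap implies nontrivial topology for $S=1$ [12], and that ground states with free ends have the same bulk limit as periodic ones [13]. The four-state structure of the free chain is stated in Ref. [13] as an expectation. Grover has treated near degeneracies in periodic systems [14]. To our knowledge, the edge spin picture has been proved only at or near frustration-free models [2,15], and no power law rate is known rigorously for the Heisenberg continuum levels.

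In this paper we prove the edge spin picture, and we prove the $1/L^2$ law as an upper bound up to a factor $\ln^2L$. We first show that a gap on even rings forces a gap in the spatial transfer operator of Ref. [9]. Chains can then be cut and rejoined with almost no change in their partition function, and polynomial filters turn this into a comparison of individual levels. The Marshall sign rule finally fixes the size of the edge spins. No new numerical input is used.

We consider, for integer $S\ge1$ and $d=2S+1$,

$$H_L^O=\sum_{x=1}^{L-1}\mathbf S_x\cdot\mathbf S_{x+1},\qquad H_L^P=H_L^O+\mathbf S_L\cdot\mathbf S_1 .\tag{1}$$

The levels $E_0\le E_1\le\cdots$ are counted with multiplicity. The levels in the sector $S^3_{\rm tot}=M$ are $E_{0,M}\le E_{1,M}\le\cdots$. Our only hypothesis is that, for some $\gamma>0$,

$$E_1^P(L)-E_0^P(L)\ge\gamma\qquad\text{for all large even }L.\tag{2}$$

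For $S=1$ this is a theorem. It holds with $\gamma=(\ln20)/784$ for even $L\ge2304$ [9], and with $\gamma=0.0729$ for even $L\ge36$ [11]. Below, $L$ is large and of either parity unless stated otherwise. The positive constants $C,c$ are independent of $L$ and may change from line to line. The small constant $\eta$ is chosen anew in each argument.

For the lowest states we prove that there are constants $e_0$, $\Delta_b$ and $g>0$ with

$$\begin{aligned}
&E_0^P(L)=e_0L+O(e^{-cL}),\\
&E_k^O(L)=e_0(L-1)+\Delta_b+O(e^{-cL}), &&0\le k<(S+1)^2,\\
&E_k^O(L)\ge E_0^O(L)+g, &&k\ge(S+1)^2 .
\end{aligned}\tag{3}$$

The $(S+1)^2$ states form one multiplet of each total spin $0,1,\dots,S$. To describe them, let $f(x)$ be $\frac12+\frac3L(\frac{L+1}2-x)$ truncated to $[0,1]$, and define the left and right spins

$$\mathbf J=\sum_xf(x)\,\mathbf S_x,\qquad \mathbf J'=\sum_x[1-f(x)]\,\mathbf S_x .\tag{4}$$

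In a suitable identification of the low energy space with $\mathbb C^{S+1}\otimes\mathbb C^{S+1}$, the projections of $\mathbf J$ and $\mathbf J'$ converge to the spin $S/2$ operators of the two factors.

For the higher levels we prove that there are constants $\Delta\ge\gamma$, $\delta_k$ and $\delta^{O,P}_{k,M}$ such that, for fixed $k$ and $M$,

$$\begin{aligned}
E_k^P(L)-E_0^P(L)&=\Delta+O(\ln^2L/L^2),\qquad k\ge1,\\
E_k^O(L)-E_0^O(L)&=\delta_k+O(\ln^2L/L^2),\\
E_{k,M}^{O,P}(L)-E_0^{O,P}(L)&=\delta_{k,M}^{O,P}+O(\ln^2L/L^2).
\end{aligned}\tag{5}$$

Here $\delta_k\le\Delta$, and $\delta_k\to\Delta$ as $k\to\infty$. Whenever $\delta_k<\Delta$, the error in the second line is exponentially small.

We begin by recalling the transfer operator of Refs. [9,10]. For integer $S$ there is a basis in which the matrices $G^a=iS^a$ are real, and $-\mathbf S_x\cdot\mathbf S_{x+1}=\sum_aG_x^aG_{x+1}^a$. A bond history $\sigma$ is a list of $|\sigma|$ ordered times in $(0,\beta)$, each with a label $a\in\{1,2,3\}$. We integrate over times and sum over labels, giving the empty history weight one. If $a_1,\dots,a_n$ are the labels of two histories merged in time order, set

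$$X(\sigma,\tau)={\rm tr}\,(e^{\theta G^3}G^{a_1}\cdots G^{a_n}).$$

This kernel is real, symmetric and bounded by $dS^{|\sigma|+|\tau|}$, and $\int S^{2|\sigma|}d\sigma=e^{3S^2\beta}$. It therefore defines a self-adjoint Hilbert–Schmidt operator, continuous in $\theta$. Expand $Z(\beta,\theta)={\rm Tr}\,e^{i\theta S^3_{\rm tot}}e^{-\beta H}$ in the bond terms and take the trace site by site. This gives

$$Z_L^P={\rm Tr}\,X^L,\qquad Z_L^O=\langle\chi,X^L\chi\rangle,\tag{6}$$

where the unit vector $\chi$ is the indicator of the empty history.

We next estimate the ground state energy of an even ring. Put $\delta=E_0^P(2L)-2E_0^P(L)$. Since ${\rm Tr}X^{2L}\le({\rm Tr}X^L)^2$, the limit $\beta\to\infty$ at $\theta=0$ gives $\delta\ge0$. For an upper bound we use three standard results on chains with bounded nearest neighbor interactions:

- The Lieb–Robinson bound [16]: for $|t|\le\eta L$, an evolved local operator is within $Ce^{-cL}$ of one supported at distance at most $L/10$ from its original support.
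- Exponential clustering [17]: in a unique gapped ground state, connected correlations of bounded operators at distance $L/4$ or more are $O(e^{-cL})$.
- The area law [18]: in a unique gapped ground state of an open chain, the entanglement entropy of any cut is bounded independently of the length.

Take two copies of the ring. Let $K$ be their total Hamiltonian minus $2E_0^P(L)$, with ground state $\Omega$. Let $V_x$ be the local term that replaces the two parallel bonds $(x,x+1)$ by two crossed bonds. Then $K+V_x$ is the Hamiltonian of one ring of length $2L$, with lowest level $\delta$. If $U$ swaps the copies on the arc $1,\dots,x_0$, where $x_0=2\lfloor L/4\rfloor$, then $K+V_0+V_{x_0}=UKU$. Put

$$\phi(t)=\langle\Omega,e^{it(K+V_0)}\Omega\rangle,\qquad\Phi(t)=\langle U\Omega,e^{itK}U\Omega\rangle .$$

The unitary $e^{it(K+V)}e^{-itK}$ is the time-ordered exponential of $ie^{itK}Ve^{-itK}$. For $V=V_0+V_{x_0}$ and $|t|\le\eta L$, the Lieb–Robinson bound factorizes it into two distant unitaries, up to $O(e^{-cL})$. Clustering and translation invariance then give

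$$\Phi(t)=\phi(t)^2+O(e^{-cL}),\qquad|t|\le\eta L.\tag{7}$$

The spectral measure of $\Phi$ has an atom $p=({\rm Tr}\rho^2)^2$ at zero, where $\rho$ is the reduced ground state of one ring on the arc. Folding the ring makes the arc an initial segment of an open chain, so the area law gives $p\ge c$. The spectral measure of $\phi^2$ has an atom $p'\ge0$ at $2\delta$. By Eq. (2), the remainder of both measures lies in $[\gamma,\infty)$.

Integrate both measures against $e^{-sLE^2}$ with $s=1,2$. The Fourier transform of this Gaussian has weight $O(e^{-cL})$ outside $|t|\le\eta L$, so Eq. (7) yields

$$p=p'e^{-4sL\delta^2}+O(e^{-cL}),\qquad s=1,2 .$$

The ratio of these two equations gives $\delta=O(e^{-cL})$. Summing over the lengths $2^jL$, we obtain

$$0\le e_0L-E_0^P(L)\le Ce^{-cL}\qquad(L\text{ even}),\tag{8}$$

where $e_0$ is the ground state energy per site. From now on we subtract $e_0L$ from each Hamiltonian of length $L$, and multiply $X$ by $e^{\beta e_0}$ accordingly.

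The spectrum of $X$ follows from the purity argument of Ref. [9]. Suppose $w_i\ge0$, and both $\sum w_i$ and $\sum w_i^2$ are $1+O(\epsilon)$. Then the largest $w_i$ is $1+O(\epsilon)$ and the others sum to $O(\epsilon)$, because $\sum w_i^2/\sum w_i\le\max w_i\le\sum w_i$.

Let $\kappa=\gamma/(4\ln d)$. For large $\beta$, choose an even $\ell\in[\kappa\beta/2,\kappa\beta]$. The unique ground state of an even ring is a singlet, and $d^{2\ell}e^{-\gamma\beta}\le e^{-\gamma\beta/2}$. Equations (2) and (8) thus show that $Z_\ell^P$ and $Z_{2\ell}^P$ are $1+O(e^{-c\beta})$, uniformly in $\theta$. We take $w_i=\lambda_i^\ell$, where $\lambda_i$ are the eigenvalues of $X$. There is then one dominant eigenvalue $\lambda$, with unit eigenvector $v$, and the others obey ${\sum}'|\lambda_i|^\ell\le e^{-m\ell}$ for a constant $m>0$. At $\theta=0$ we have $\lambda>0$, since $Z_L^P>0$ for large odd $L$. Continuity extends this to all $\theta$. Hence, with a constant $\alpha>0$ and $B=\langle\chi,v\rangle^2\le1$,

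$$\begin{aligned}
&\lambda=1+O(e^{-\alpha\beta}),\\
&|Z_L^O-B\lambda^L|\le e^{-mL},\\
&|Z_L^P-\lambda^L|\le{\sum}'|\lambda_i|^L\le e^{-mL}\qquad(L\ge\kappa\beta).
\end{aligned}\tag{9}$$

For a ring of either parity, $Z_L^P(\beta,0)=1+O(e^{-cL})$ at both $\beta=L/2\kappa$ and $\beta=L/\kappa$. Taking the Boltzmann weights as the $w_i$ proves the first line of Eq. (3). It also shows that all long rings, including odd ones, have a singlet ground state and a gap at least $\gamma'>0$.

Removing one bond shows that $E_0^O$ is bounded. Each $E_{k,M}$ is also bounded in $L$. Indeed, we may decouple a fixed number of sites at bounded cost, enough to supply $k+1$ states of magnetization $M$, and apply the min-max principle.

We now compare the spectra of different systems. Fix $q\ge1$. An *assembly* is a collection of at most $qL$ decoupled chains, at most one of them open, each of length between $L/q$ and $qL$. Two assemblies are *matched* if they have the same total length and the same number of open chains.

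Let $\beta_1=\lceil(3/\alpha)\ln L\rceil$. For $\beta\ge\beta_1$, all powers of $\lambda$ up to $q^2L^2$ are bounded. By Eq. (9), matched assemblies have bounded partition functions that differ by $O(e^{-cL})$ for $\beta_1\le\beta\le L/q\kappa$. Fourier transformation in $\theta$ gives the same statement in each sector $M$.

Let $E_k$ and $E_k'$ be the two spectra, either complete or in one sector. They lie above $-1$, so $z_k=e^{-(E_k+1)}$ and $z_k'=e^{-(E'_k+1)}$ lie in $(0,1]$. For every polynomial $F$ divisible by $z^{\beta_1}$ and of degree at most $L/q\kappa$,

$$\Big|\sum_kF(z_k)-\sum_kF(z_k')\Big|\le Ce^{-cL}\|F\|_1,\qquad\sum_kz_k^{\beta_1},\ \sum_k z_k'^{\,\beta_1}\le C,\tag{10}$$

where $\|F\|_1$ is the sum of the absolute values of the coefficients. In particular, at most $L^C$ levels lie below any fixed energy. For levels with $\min(E_k,E_k')$ below a fixed energy, we claim:

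(i) $|E_k-E_k'|\le CL^{-1/3}$, uniformly in $k$.

(ii) $|E_k-E_k'|\le C_k\ln^2L/L^2$ for fixed $k$.

(iii) If both spectra avoid a fixed energy interval and have the same fixed number of levels below it, these levels agree up to $O(e^{-cL})$.

To prove (i), let $n=\lfloor\eta L\rfloor$, let $y\le1$ be bounded away from zero, and take

$$F(z)=\sum_{j\ge ny}\binom nj z^j(1-z)^{n-j}.$$

Then $0\le F\le1$ on $[0,1]$ and $\|F\|_1\le3^n$. For small $\eta$, the difference in Eq. (10) is therefore exponentially small. Hoeffding's inequality gives $1-F(z)\le e^{-2nw^2}$ for $z\ge y+w$, and $F(y-w)\le e^{-2nw^2}$. If $\beta_1/n\le w\le y/2$, each term of $F(z)/z^{\beta_1}$ increases on $[0,y-w]$. On that interval we thus have $F(z)\le L^Ce^{-2nw^2}z^{\beta_1}$.

Summed over all levels outside $(y-w,y+w)$, the difference between $F$ and the step function at $y$ is consequently at most $L^Ce^{-2nw^2}$. For $w=L^{-1/3}$ this gives

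$$\#\{z_k\ge y+w\}\le\#\{z_k'>y-w\}+o(1).$$

Both counts are integers, and the two spectra can be interchanged, so (i) follows.

For (iii), keep $w$ fixed and use $z^jF(z)$, with $j$ running up to the number of levels below the interval. The power sums of the two finite sets agree up to $O(e^{-cL})$. By Newton's identities, so do the coefficients of the monic polynomials with these roots. Roots are Hölder continuous in the coefficients, which proves (iii).

For (ii) we use the rapid growth of the Chebyshev polynomial $T_n$ outside $[-1,1]$, a device familiar from Ref. [19]. Set $w=D\ln^2L/L^2$ with $D\ge1$, and suppose that $z_k>z_k'+(k+1)w$. By (i), both numbers are bounded away from zero. At most $k$ primed points exceed $z_k'$. Hence some interval $(y,y+w)$ between $z_k'$ and $z_k$ contains no primed point.

Take as nodes $z_0,\dots,z_k$ and the primed points in $[y+w,1]$. Put $T(z)=z^{\beta_1}T_n(z/y)$. Let $R$, of degree at most $2k$, interpolate $1/T$ at the distinct nodes. The polynomial $T$ has at most $L$ zeros, all real and below $y$, and $T(y+w)\ge L^{-C}e^{n\sqrt w}$. On $[y+w,1]$ we therefore have

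$$|(1/T)^{(j)}|\le\Big(\frac{L+j}{w}\Big)^jL^Ce^{-n\sqrt w}.$$

Newton's interpolation formula gives $\|R\|_1\le L^{C_k}e^{-n\sqrt w}$, with $C_k$ independent of $D$. This is below $1/L$ when $D$ is large.

The polynomial $F=(RT)^2$ is nonnegative, equals one at every node, and is at most $L^{-2}z^{\beta_1}$ on $[0,y]$. Thus

$$\sum_iF(z_i)\ge k+1,\qquad\sum_iF(z_i')\le k+CL^{-2}.$$

Since $\|F\|_1\le(3/y)^{2n}$, this contradicts Eq. (10) if $\eta$ was chosen small. Interchanging the spectra completes the proof of (ii).

These comparisons show that every level has a limit. Fix the boundary condition, $k$ and $M$; the argument also applies without a sector restriction. Let $\bar E$ bound $E_{k,M}$ at all large lengths, and fix an integer $h>\max\{k,(\bar E+1)/\gamma'\}$. Denote by $[n;h',\ell]$ a chain of length $n$ together with $h'\ge h$ rings of length $\ell$.

If the ring energies are measured from their ground states, the $k$th level of this assembly does not depend on $h'$. Indeed, a product eigenstate of energy at most $\bar E$ has fewer than $h$ excited rings. If it has any, permuting the rings makes its level at least $h$-fold degenerate. The $k$th level is therefore the smaller of $E_{k,M}(n)$ and the lowest energy in the sector with an excited ring, and this minimum is independent of $h'$.

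For $L'=L+t$ with $0\le t\le L$, put $\ell=\lfloor L/2h\rfloor$ and consider the sequence

$$\begin{aligned}
\text{chain }L\ &\to\ [L-h(\ell+1);h,\ell+1]\ \to\ [L-h(\ell+1);h+t,\ell+1]\\
&\to\ [L'-h\ell;h+t,\ell]\ \to\ [L'-h\ell;h,\ell]\ \to\ \text{chain }L' .
\end{aligned}$$

The first, third and fifth steps join matched assemblies. The other two change the $k$th level only by exponentially small ring ground state energies. By (ii), $E_{k,M}(L')-E_{k,M}(L)=O(\ln^2L/L^2)$. Summing over doubled lengths gives

$$E_k(L)=\varepsilon_k+O(\ln^2L/L^2),\qquad E_{k,M}(L)=\varepsilon_{k,M}+O(\ln^2L/L^2).\tag{11}$$

We define $\Delta=\varepsilon_1^P$, so that $\Delta\ge\gamma$.

Next we isolate the lowest open chain levels. For $L\le L'\le2L$, an open chain $L$ with a ring $L'$ is matched to an open chain $L'$ with a ring $L$. Below $\varepsilon_0^O+\Delta-o(1)$, the rings are unexcited. Statements (i) and (iii) therefore compare the two open chains directly in this range.

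Given $\epsilon>0$, choose a large $L_1$ such that the errors in (i), summed over the lengths $2^jL_1$, are below $\epsilon/4$. If $\varepsilon_k^O<\varepsilon_0^O+\Delta-\epsilon$, we can follow the $k$th level from a very long chain down to length $L_1$. Hence $k<d^{L_1}$. Only finitely many limits thus lie below $\varepsilon_0^O+\Delta-\epsilon$.

Any limit below $\varepsilon_0^O+\Delta$ consequently has an interval free of levels between it and that threshold. By (iii), summed over doubled lengths, such a level converges exponentially. In particular, a finite number $N$ of levels converge exponentially to $\varepsilon_0^O\equiv\Delta_b-e_0$, and the others stay at least some $g>0$ higher. This proves Eq. (3), except for the value of $N$.

To identify these $N$ states, let $\Pi$ be their projector. Put $r=\lceil L^{1/3}\rceil$ and $\Lambda=\{r+1,\dots,L-r\}$, and let $\omega$ be the ground state expectation on the ring of length $L$. We first show that the states cannot be distinguished in $\Lambda$:

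$$\|\Pi A\Pi-\omega(A)\Pi\|\le Ce^{-cr}\|A\|\qquad\text{for every }A\text{ supported in }\Lambda.\tag{12}$$

It suffices to take $A$ Hermitian, with $\omega(A)=0$ and $\|A\|\le1$. Set $\beta=\eta r$, $\theta=0$, and $I={\rm Tr}(Ae^{-\beta H/2}Ae^{-\beta H/2})$. We use a block insertion as in Ref. [13], but expand only in the bonds that are not inside $\Lambda$. This gives

$$I^O=\langle\chi,X^rYX^r\chi\rangle,\qquad I^P={\rm Tr}(YX^{2r}).$$

The kernel $Y(\sigma,\tau)$ is the trace over $\Lambda$ of a time-ordered product. Its factors are the propagators of the open chain $\Lambda$, the two operators $A$, and the matrices $G^a$ that $\sigma$ and $\tau$ insert at the ends of $\Lambda$. Hölder's inequality bounds it by $S^{|\sigma|+|\tau|}Z^O_{L-2r}(\beta)$. Hence $\|Y\|_{\rm HS}\le Ce^{3S^2\beta}$. Keeping the dominant eigenvalue of $X$, we find

$$I^O=BI^P+O(e^{3S^2\beta-mr}).$$

The gaps and the bound on $Z(\beta_1)$ show that $\sum e^{-\beta(E_k-E_0)/2}=O(e^{-c\beta})$. Here the sum runs over $k\ge1$ for the ring and over $k\ge N$ for the open chain. Therefore $I^P=O(e^{-c\beta})$ and, by Eq. (9), $B\le Ce^{-\beta\varepsilon_0^O}$. On the other hand, the spectral expansion of $I^O$ has nonnegative terms, so $I^O\ge\frac12e^{-\beta\varepsilon_0^O}{\rm Tr}[(\Pi A\Pi)^2]$. For small $\eta$ this proves Eq. (12).

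We now construct the edge spins. Write $H=H_L^O-E_0^O(L)\ge0$. Each bond commutes with the total spin of its two sites, so only the gradient of $f$ enters $[J^a,[H,J^a]]$. As in Ref. [20], this double commutator has norm $O(1/L)$. For a normalized eigenvector $\varphi$ of energy $E$ in the range of $\Pi$,

$$g\|(1-\Pi)J^a\varphi\|^2-E\|J^a\|^2\le\langle J^a\varphi,(H-E)J^a\varphi\rangle=\tfrac12\langle\varphi,[J^a,[H,J^a]]\varphi\rangle .$$

Since $E$ is exponentially small,

$$\|(1-\Pi)J^a\Pi\|=\|(1-\Pi)J'^a\Pi\|=O(L^{-1/2}).\tag{13}$$

Let $\mathbf j=\Pi\mathbf J\Pi$ and $\mathbf j'=\Pi\mathbf J'\Pi$. The commutator $[J^a,J'^b]$ is a linear combination of spins in $\Lambda$, and $\omega(\mathbf S_x)=0$. Equations (12) and (13) give $[j^a,j'^b]=O(1/L)$. Since $\mathbf j$ and $\mathbf j'$ are vectors under the total spin $\mathbf j+\mathbf j'$, each obeys the spin commutation relations up to $O(1/L)$.

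These matrices are bounded. The total spin is bounded on a space of fixed dimension $N$, and

$$i\,{\rm Tr}[(j^3)^2]={\rm Tr}([S^1_{\rm tot},j^2]j^3)={\rm Tr}(S^1_{\rm tot}[j^2,j^3])=i\,{\rm Tr}(S^1_{\rm tot}j^1)+o(1),$$

while all components of $\mathbf j$ have the same Hilbert–Schmidt norm. After choosing orthonormal bases, every sequence of lengths thus has a subsequence along which $\mathbf j,\mathbf j'$ converge to a representation of $su(2)\oplus su(2)$ on $\mathbb C^N$.

The operator $e^{2\pi iJ^3}$ is supported in $\Lambda$, because $S$ is an integer. By Eqs. (12) and (13), $e^{2\pi ij^3}$ is a scalar in the limit. The weights of $j^3$ and $j'^3$ are therefore all integers or all half-odd integers.

The central step is to show that each joint weight occurs only once. We use the Marshall basis [21], in which each $S^3$ configuration carries the sign $(-1)^{\sum_{x\,\rm odd}S_x^3}$. In this basis $H$ is real. Its off-diagonal entries are at most $-1$ between configurations related by moving one unit of magnetization across a bond, and vanish otherwise.

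Suppose a weight $(\mu,\mu')$ were degenerate. There would be a real two-dimensional subspace of the range of $\Pi$, in the sector $M=\mu+\mu'$, on which $J^3-\mu$ tends to zero in norm. The map $\varphi\to-\varphi$ exchanges the positive and negative parts $\varphi_\pm\ge0$ of a vector. By continuity, the subspace contains a unit vector with $\|\varphi_+\|=\|\varphi_-\|$. Put $u_\pm=\sqrt2\,\varphi_\pm$. These are orthogonal unit vectors, and the sign rule gives

$$\langle u_+,Hu_+\rangle+\langle u_-,Hu_-\rangle\le2\langle\varphi,H\varphi\rangle=O(e^{-cL}).$$

Thus $Hu_\pm$ and $(1-\Pi)u_\pm$ are exponentially small. Also $(J^3-\mu)u_\pm\to0$, because $J^3$ is diagonal.

Choose a constant $\Gamma$ with $\Gamma L\ge\|H\|+1$, and put $Q=\Gamma L-H$ and $n=8Sr^2$. Since $r^2\ln L=o(L)$,

$$\langle u_+,Q^nu_-\rangle=O\big((\Gamma L)^ne^{-cL}\big)\to0 .\tag{14}$$

We contradict this by counting moves. Group the configurations in the sector $M$ into classes with the same restriction $\xi$ to $\Lambda$ and the same magnetization $M_1$ on the first $r$ sites. In either end block, at most $2Sr^2$ moves push the magnetization as far left as possible. Any two members of a class are therefore connected by at most $n$ moves. All entries of $Q$ are nonnegative, and its diagonal and hopping entries are at least one. So every entry of $Q^n$ within a class is at least one. If $p_\pm$ are the probabilities of the classes under $u_\pm^2$, then

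$$\langle u_+,Q^nu_-\rangle\ge\sum_{\rm classes}\sqrt{p_+p_-}\ge\sum_{\rm classes}\min(p_+,p_-).\tag{15}$$

By Eq. (12), the two distributions of $\xi$ have total variation distance $o(1)$. Moreover, $J^3$ equals $M_1$ plus a function of $\xi$. In both states $|J^3-\mu|<1/2$ with probability tending to one, and this condition determines the integer $M_1$ from $\xi$. The right side of Eq. (15) thus tends to one, contradicting Eq. (14).

Two irreducible components would share the weight $(0,0)$ or $(\frac12,\frac12)$. The limiting representation is therefore irreducible. Reflection exchanges $\mathbf j$ and $\mathbf j'$, so it consists of two equal spins $s$, and $N=(2s+1)^2$.

It remains to find $s$. Since $N$ does not depend on $L$, we may take $L$ odd. By the Lieb–Mattis theorem [21], the ground state then has total spin $S$, and its member $\psi$ with $M=S$ is nonnegative in the Marshall basis. In particular $s>0$.

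Equation (12) gives $\mathbf j=\sum_{x\le r}\Pi\mathbf S_x\Pi+o(1)$. Let $\mathbf A$ be the sum of $\mathbf S_x$ over either the odd or the even sites $x\le r$. For one of the two choices, $b=\|\Pi A^3\Pi\|$ is bounded away from zero along a subsequence. Since $\mathbf A$ commutes with $\mathbf J'$, Eq. (13) gives

$$[\Pi A^a\Pi/b,\ \mathbf j']=O(rL^{-1/2})\to0 .$$

Any limit of $\Pi\mathbf A\Pi/b$ is thus a nonzero vector operator acting on the first spin alone. By the Wigner–Eckart theorem it equals $\zeta\mathbf j$, with real $\zeta\ne0$. The mirror image $\mathbf A'$ gives $\zeta\mathbf j'$.

For odd $L$, the operators $\mathbf A$ and $\mathbf A'$ live on the same sublattice. The raising operators $A^+$ and $A'^+$ therefore have entries of one common sign in the Marshall basis. Also, $\Pi$ is exponentially close to $e^{-LH}$, whose entries are nonnegative. Hence $\langle A^+\psi,\Pi A'^+\psi\rangle\ge-o(1)$, and in the limit

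$$\langle j^+\psi,j'^+\psi\rangle\ge0 .$$

But $\psi$ is a highest weight vector of the total spin, so $j^+\psi=-j'^+\psi$. Both vectors must vanish. Each edge spin is thus fully polarized in $\psi$, and $2s=S$.

All subsequential limits, for either parity, are now the same representation. The eigenvalues of the total spin are discrete, so for every large $L$ the multiplets are those of $\frac S2\otimes\frac S2$. This completes the proof of Eq. (3) and of the statement following Eq. (4).

For $S=1$ we obtain exactly one singlet and one triplet. For $S=2$, assuming Eq. (2), we obtain the singlet, triplet and quintet studied in Ref. [6]. An edge spin $1$ is not protected by symmetry [22], so this last conclusion could not follow from a topological index alone.

We turn to the continuum. A ring of length $L$ is matched to $k$ rings of nearly equal length. That assembly has at least $k$ excitations of energy $\Delta+o(1)$. By (ii), $\varepsilon_k^P\le\Delta$, and hence $\varepsilon_k^P=\Delta$ for every $k\ge1$.

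Likewise, an open chain is matched to a shorter open chain with $k$ rings. This gives $\delta_k\equiv\varepsilon_k^O-\varepsilon_0^O\le\Delta$. We showed above that only finitely many $\delta_k$ lie below any number smaller than $\Delta$, and that those levels converge exponentially. Together with Eq. (11), this proves Eq. (5) and the statements following it. Open and periodic chains thus have the same continuum threshold, and for $S=1$ it is at least $0.0729$.

The third line of Eq. (5) covers the one, two and three magnon band bottoms of Ref. [6]. Their distance from the infinite length limit, multiplied by $L$, tends to zero. The $1/L$ behavior found there for medium lengths must therefore end for $S=1$, and also for $S=2$ if Eq. (2) holds. This is consistent with the $1/L$ extrapolation $0.082(3)$ for the $S=2$ gap [6] lying below the later Monte Carlo value $0.08917(4)$ [8].

Our results leave several finer predictions open. The constants are not evaluated, and we do not derive the correlation length or the amplitude ratios of the edge splittings fitted in Ref. [6]. We do not exclude edge bound states with $0<\delta_k<\Delta$. The estimate in Eq. (5) is an upper bound. We expect its logarithm to be removable, and the first periodic excitation should converge exponentially. For $S\ge2$, Eq. (2) remains a hypothesis.

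In conclusion, a gap on even rings implies that a long open chain has exactly two edge spins $S/2$, with exponentially small splitting and a uniform gap above them. It also implies that every fixed level converges with error $O(\ln^2L/L^2)$. Combined with Ref. [9], these statements are theorems for the spin-1 Heisenberg chain.

---

[1] F. D. M. Haldane, Phys. Lett. A **93**, 464 (1983); Phys. Rev. Lett. **50**, 1153 (1983).

[2] I. Affleck, T. Kennedy, E. H. Lieb, and H. Tasaki, Commun. Math. Phys. **115**, 477 (1988).

[3] T. Kennedy, J. Phys.: Condens. Matter **2**, 5737 (1990).

[4] T. K. Ng, Phys. Rev. B **50**, 555 (1994).

[5] E. S. Sørensen and I. Affleck, Phys. Rev. Lett. **71**, 1633 (1993).

[6] S. Qin, Y.-L. Liu, and L. Yu, Phys. Rev. B **55**, 2721 (1997).

[7] J. Lou, S. Qin, T. K. Ng, Z. Su, and I. Affleck, arXiv:cond-mat/9909388; H. Ueda and K. Kusakabe, arXiv:1104.3633.

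[8] S. Todo and K. Kato, Phys. Rev. Lett. **87**, 047203 (2001).

[9] OpenAI, *The periodic spin-one Haldane gap*, preprint (September 24, 2026).

[10] OpenAI, *A boundary-field gap for the spin-one Heisenberg chain*, preprint (September 24, 2026).

[11] S. Lu, arXiv:2611.11049.

[12] H. Tasaki, arXiv:2407.17041; arXiv:2609.34119.

[13] H. Tasaki, arXiv:2610.34330. For $S=1$, this work also obtains concentration of the transfer spectrum and an exponentially small free energy correction from the numerical certificates of Ref. [9]. Equation (9) needs only the gap, and holds for all large $\beta$ and all twists.

[14] T. Grover, arXiv:2611.07400. Symmetry twists of the transfer operator are used there and in Ref. [9].

[15] A. Moon and B. Nachtergaele, J. Math. Phys. **59**, 091415 (2018).

[16] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); S. Bravyi, M. B. Hastings, and F. Verstraete, Phys. Rev. Lett. **97**, 050401 (2006).

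[17] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006); B. Nachtergaele and R. Sims, *ibid.* **265**, 119 (2006).

[18] M. B. Hastings, J. Stat. Mech. P08024 (2007).

[19] I. Arad, A. Kitaev, Z. Landau, and U. Vazirani, arXiv:1301.1162. Polynomial filters are also used in Ref. [9], for the spectrum of the transfer operator.

[20] E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961).

[21] W. Marshall, Proc. R. Soc. London A **232**, 48 (1955); E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).

[22] F. Pollmann, E. Berg, A. M. Turner, and M. Oshikawa, Phys. Rev. B **85**, 075125 (2012).
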